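\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\def\fm{\mathfrak{m}}
\def\Seq{\operatorname{Seq}}
\def\cl{\operatorname{cl}}
\def\dH{\dim_{\mathrm H}}

\title[Lifts and dimension in positive characteristic]{Lifts, induced structure, and a dimension dichotomy for power series fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for arbitrary expansions of the field $\F_q(\!(t)\!)$. Either every closed set is definable, or in each definable family the finite members have bounded size and the closures of the infinite members have Hausdorff dimension bounded away from $0$. We also determine the structure that $(C[[t]],C)$ induces on $C$ for every infinite field $C$ of positive characteristic, a case left open by Bhardwaj and van den Dries. It is the field $C$ with quantification over infinite sequences, and the predicate for $C$ alone defines $t^{\N}$ and all restricted analytic functions.
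\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
The theorems of Ax and Kochen \cite{AK} and Ershov \cite{Er} reduce the model theory of $C(\!(t)\!)$, for a field $C$ of characteristic $0$, to that of $C$ and of the ordered group $\Z$. This reduction survives large expansions of the language. Bhardwaj and van den Dries \cite{BD} add at once the coefficient field $C$, the monomial group $t^{\Z}$, and all restricted analytic functions, and prove that no new relations on $C$ or on $t^{\Z}$ become definable.

Much less is known in characteristic $p>0$. Whether the field $\F_q(\!(t)\!)$ is decidable is a long-standing open problem, with positive results for existential sentences \cite{AF,DS}. A few particular expansions are known to be undecidable. In the introduction of \cite{BD} the structure induced on $C$ by $(C[[t]],C)$ is recorded as apparently unknown.

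We determine that structure below. Our main result is that for local fields the failure of the theory with lifts has a general cause, which has nothing to do with the algebraic properties of a lift: no infinite set of dimension zero can be added to the field without making all closed sets definable. Let $\dH$ denote Hausdorff dimension for the absolute value with $|t|=q^{-1}$.

\begin{theorem}\label{main}
Let $\K$ be any expansion of the field $K=\F_q(\!(t)\!)$. Then exactly one of the following holds:
\begin{enumerate}
\item[(W)] for each $n$, every closed subset of $K^n$ is definable in $\K$;
\item[(T)] for each definable family $\mathcal X$ of subsets of some $K^n$ there are $m\in \N$ and $c\in \R^{>}$ such that $\dH \cl(X)\geqslant c$ for all $X\in \mathcal X$ with more than $m$ elements.
\end{enumerate}
In case {\rm (W)} the theory of $\K$ is undecidable.
\end{theorem}

\noindent
Thus a decidable expansion of $\F_q(\!(t)\!)$ eliminates the quantifier $\exists^{\infty}$ and defines no infinite discrete set. This is in contrast with the decidable structures $(\Q_p,p^{\Z})$ and $(\R,2^{\Z})$ of \cite{AK,vdD}. The constant $c$ has to depend on $\mathcal X$, since the closed definable subfield $K^{p^e}$ has dimension $p^{-e}$.

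We do not settle the decidability of the field $\F_q(\!(t)\!)$ itself, nor which alternative holds for it. What follows for this field is that it satisfies (T) unless its theory is as complex as true second order arithmetic (Corollary~\ref{purefield}).

\subsection*{The induced structure on a coefficient field}
For a field $C$, let $\Seq(C)$ be the $3$-sorted structure consisting of the field $C$, the monoid $(\N,+)$, and the set $C^{\N}$ of all sequences in $C$, with the evaluation map $C^{\N}\times \N\to C$.

\begin{theorem}\label{induced}
Let $C$ be an infinite field of characteristic $p>0$. Then:
\begin{enumerate}
\item[(i)] a subset of $C^n$ is definable in $(C[[t]],C)$ iff it is definable in $\Seq(C)$;
\item[(ii)] every countable subset of $C[[t]]^n$ is definable in $(C[[t]],C)$;
\item[(iii)] $t^{\N}$ and all functions $C[[t]]^n\to C[[t]]$ given by restricted power series over $C[[t]]$ are definable in $(C[[t]],C)$.
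\end{enumerate}
\end{theorem}

\noindent
So the induced structure is strictly richer than the field structure when, for example, $C$ is countably infinite or algebraically closed. For finite $C$ there is of course nothing to prove about induced structure. Corollary~\ref{ake} gives the form that the Ax-Kochen-Ershov principle with lifts takes in characteristic $p$.

\subsection*{Relation to earlier work}
The undecidability of $(\F_p(\!(t)\!),t^{\Z})$ is proved by Becker, Denef and Lipshitz \cite{BDL}, whose definition of the constant term we use in Section~\ref{clusters}. Pheidas \cite{Ph} strengthened this to existential sentences. The closest predecessor of Theorem~\ref{induced} is Cherlin's theorem \cite{Ch} that $(C(\!(t)\!),C)$ is undecidable for infinite perfect $C$ of characteristic $p$. That theorem already rules out a reduction to the first order theory of $C$, and the idea of obtaining definable families of finite subsets of $C$, as in our Lemma~\ref{finite}, is his. The new points in Theorem~\ref{induced} are the interpolation of functions with values in $C(\!(t)\!)$, the resulting exact description of the definable sets, and the case of imperfect $C$. See Kartas \cite{Ka} for the expansion by the constant term map.

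Theorem~\ref{main} is modelled on the dichotomies of Hieronymi \cite{Hi} and Hieronymi and Miller \cite{HM} for expansions of the real field, although over $\R$ sufficiently sparse sets are harmless. The use of Artin-Schreier equations to cut out arbitrary subsets of a finite set goes back to Duret \cite{Du}.

\subsection*{Contents of Sections 2--7}
Section~\ref{interp} has the interpolation lemma on which both theorems rest. Section~\ref{balls} shows that it is enough to find one definable family containing all finite unions of cosets of $tC[[t]]$. In Section~\ref{coef} we obtain such a family from a coefficient field. From Section~\ref{clusters} onwards $C$ is finite. There we obtain such a family from sets that are close to large finite sets. Section~\ref{thinning} extracts sets of this kind from any sets that branch too slowly, and Section~\ref{dich} deduces Theorem~\ref{main} and its corollaries.

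\subsection*{Notation and terminology}
Throughout, $\N=\{0,1,2,\dots\}$, $C$ is a field of characteristic $p>0$, $K:=C(\!(t)\!)$, $\O:=C[[t]]$, and $v$ is the $t$-adic valuation. We let $\K$ be an expansion of the field $K$. \emph{Definable} means definable in $\K$ with parameters, unless another structure is indicated. The ring $\O$ is definable \cite{Ax}. A \emph{definable family} is the set of fibers of a definable set. A \emph{ball of level $i$}, for $i\in \Z$, is a coset of $t^i\O$ in $K$. We set $\wp(x):=x^p-x$, and
$$x\approx y\ :\Longleftrightarrow\ x-y\in \wp(K)+\O.$$

\section{Artin-Schreier Interpolation}\label{interp}

\noindent
The relation $\approx$ is a definable congruence on the additive group of $K$, and $x^p\approx x$ for all $x$. If $v(y)<0$, then $\wp(y)$ and $y^p$ have the same leading term. Hence:
\begin{equation}\label{lead}
\text{if $x\approx 0$ and $v(x)<0$, then the leading term of $x$ is a $p$th power.}
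\end{equation}
For $y\notin t\O$ the value $v(t^{-1}y^p)$ is negative and not divisible by $p$. Therefore
\begin{equation}\label{unique}
t^{-1}y^p\approx t^{-1}z^p\ \Longleftrightarrow\ y-z\in t\O.
\end{equation}
For $a\in K$ and $X\subseteq K$ we put
$$I(a,X)\ :=\ \{y\in K:\ ax\approx t^{-1}y^p \text{ for some }x\in X\}.$$
By \eqref{unique} this is the image of $X$ under a partial function $K\to K/t\O$ that depends on the single parameter $a$. The next lemma says that we can prescribe $n$ values of this function, provided the arguments are $p^n$th powers. Recall that elements $b_1,\dots,b_n$ of a field of characteristic $p$ are $\F_p$-linearly independent iff their \emph{Moore determinant} $\det\big(b_i^{p^j}\big)_{1\leqslant i\leqslant n,\,0\leqslant j<n}$ is nonzero \cite[Section 1.3]{Go}.

\begin{lemma}\label{moore}
Let $A$ be a commutative $\F_p[t^{-1}]$-algebra, let $b_1,\dots,b_n\in A$ have their Moore determinant in $A^\times$, and let $y_1,\dots,y_n\in A$. Then there is $a\in A$ with
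$$a\,b_i^{p^n}-t^{-1}y_i^p\ \in\ \wp(A)\qquad (i=1,\dots,n).$$
\end{lemma}

\begin{proof}
Take $w_0,\dots,w_{n-1}\in A$ with $\sum_j w_jb_i^{p^j}=y_i$ for all $i$, and set
$a:=\sum_{j<n}(t^{-1}w_j^p)^{p^{n-1-j}}$. Then modulo $\wp(A)$,
$$a\,b_i^{p^n}\ =\ \sum_{j<n}\big(t^{-1}w_j^p\,b_i^{p^{j+1}}\big)^{p^{n-1-j}}\ \equiv\ \sum_{j<n}t^{-1}\big(w_jb_i^{p^j}\big)^p\ =\ t^{-1}y_i^p. \qedhere$$
\end{proof}

\noindent
To make distinct elements linearly independent we use the functions
$$h_u(x)\ :=\ \frac{1}{1-ux}.$$

\begin{lemma}\label{indep}
Let $L$ be a field of characteristic $p$, let $L_0\subseteq L$ be infinite, and let $F\subseteq L$ be finite. Then there are $u,u'\in L_0$ such that the elements $h_u(x)h_{u'}(x')$, $(x,x')\in F^2$, are defined and $\F_p$-linearly independent. In particular, the $h_u(x)$ with $x\in F$ are $\F_p$-linearly independent.
\end{lemma}

\begin{proof}
The series $h_U(x)=\sum_k x^kU^k$, $x\in F$, are linearly independent over $L$, by Vandermonde. Hence so are the rational functions $h_U(x)h_{U'}(x')$. They have only finitely many nontrivial $\F_p$-linear combinations. As $L_0$ is infinite, some point of $L_0^2$ avoids the zeros of all numerators and denominators involved.
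\end{proof}

\section{Finite Unions of Balls}\label{balls}

\noindent
Call $\K$ \emph{wild} if $C$, $t^{\N}$, and the coefficient map
$$\O\times t^{\N}\to C,\qquad \Big(\sum_k x_kt^k,\ t^i\Big)\ \mapsto\ x_i,$$
are definable.

\begin{lemma}\label{criterion}
Suppose $C$ is definable, and some definable family $\mathcal U$ contains $F+t\O$ for every nonempty finite $F\subseteq K$. Then $\K$ is wild.
\end{lemma}

\begin{proof}
The additive map $\theta: K^2\to K$, $\theta(x,y):=x^p+ty^p$, satisfies $\theta^{-1}(t^{pN}\O)=(t^N\O)^2$. So the definable family $\mathcal W$ of the sets $\theta^{-1}(bU)$, with $b\in K$ and $U\in \mathcal U$, contains $F+(t^N\O)^2$ for all nonempty finite $F\subseteq K^2$ and all $N\in \N$.

For $g\in K^\times$ and $y\in g\O$, set $T(g,y):=(tg,\ y-cg)$, where $c\in C$ is such that $y/g\in c+t\O$. This is a definable partial map $K^2\to K^2$. Let $x=\sum_k x_kt^k\in \O$ and put $x^{(i)}:=\sum_{k\geqslant i}x_kt^k$. The $T$-orbit of $(1,x)$ is
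$$\Omega_x\ :=\ \{(t^i,x^{(i)}):\ i\in \N\}.$$
The set $W_N:=\Omega_x+(t^N\O)^2$ belongs to $\mathcal W$, and we claim that it is closed under $T$. If $(g,y)\equiv (t^i,x^{(i)})\bmod t^N$ with $i<N$, then $y/g\in x_i+t\O$, and so $T(g,y)\equiv (t^{i+1},x^{(i+1)})\bmod t^N$. The remaining points of $W_N$ form the set $(t^N\O)^2$, which is closed under $T$. This proves the claim.

Now $\bigcap_N W_N=\Omega_x\cup\{(0,0)\}$. Hence $\Omega_x$ is the set of nonzero points that lie in every $T$-closed member of $\mathcal W$ containing $(1,x)$. This defines $\Omega_x$ uniformly in $x$, and with it $t^{\N}$ and the coefficient map.
\end{proof}

\noindent
We identify $\O$ with $C^{\N}$ by taking coefficients, and $t^{\N}$ with $\N$.

\begin{lemma}\label{wild}
Under these identifications, $\Seq(C)$ and the expansion of the ring $\O$ by $C$, $t^{\N}$ and the coefficient map have the same definable relations. If $\K$ is wild, then:
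\begin{enumerate}
\item[(i)] every countable subset of $K^n$ is definable, and so is its closure;
\item[(ii)] every function $\O^n\to \O$ given by a restricted power series is definable;
\item[(iii)] the theory of $\K$ is undecidable.
\end{enumerate}
\end{lemma}

\begin{proof}
The primitives of $\Seq(C)$ are clearly definable in this expansion of $\O$. Conversely, a finite sum $\sum_{i\leqslant k}x_iy_{k-i}$ is defined in $\Seq(C)$ by asserting that a sequence of partial sums exists, so the ring operations of $\O$ are definable there.

In $\Seq(C)$ we can quantify over subsets of $\N$. This defines divisibility on $\N$, hence $k^2+k=\operatorname{lcm}(k,k+1)$, hence multiplication. So (iii) follows from the essential undecidability of a finitely axiomatized fragment of arithmetic \cite{TMR}. Using a pairing function on $\N$, each sequence in $\O$ is coded by one element of $\O$, with definable decoding. Writing elements of $K$ as fractions gives (i). For (ii), code the sequence of coefficients of the series by a parameter, define its partial sums at a point of $\O^n$ by recursion, and take their limit.
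\end{proof}

\section{The Coefficient Field}\label{coef}

\noindent
{\em In this section $C$ is infinite and $\K=(K,C)$.} For $a\in K$ we set
$$Z(a)\ :=\ \{c\in C:\ ac\approx 0\}.$$

\begin{lemma}\label{finite}
Let $V$ be an additive subgroup of $C$ of order $p^d$, and let $m\geqslant d$. Then $Z(a)=\{b^{p^m}:\ b\in V\}$ for some $a\in K$.
\end{lemma}

\begin{proof}
The polynomial $P(Y):=\prod_{b\in V}(Y-b)$ is additive and separable \cite[Section 1.2]{Go}, so $P=\sum_{j\leqslant d}a_jY^{p^j}$ with all $a_j\in C$ and $a_0\ne 0$. Set
$$a\ :=\ \sum_{j\leqslant d}(a_jt^{-1})^{p^{m-j}}.$$
For $b\in C$ we have $ab^{p^m}\approx P(b)t^{-1}$. So by \eqref{lead}, $b^{p^m}\in Z(a)$ iff $b\in V$.

Now suppose $c\in C$ is not a $p^m$th power. Then $c=b^{p^e}$ with $e<m$ and $b\in C\setminus C^p$. The $j$th term of $ac$ is congruent under $\approx$ to $(a_jt^{-1})^{p^{m-j-e}}b$ if $m-j\geqslant e$, and to an element of $Ct^{-1}$ otherwise. So $ac$ is congruent to an element with leading term $(a_0t^{-1})^{p^{m-e}}b$. This is not a $p$th power, and thus $c\notin Z(a)$ by \eqref{lead}.
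\end{proof}

\begin{proof}[Proof of Theorem~\ref{induced}]
The structures $(\O,C)$ and $\K$ define the same subsets of $\O^n$. So by Lemmas~\ref{criterion} and \ref{wild} it suffices to show that the definable family of the sets
$$I\big(a',h_u(Z(a))\big)\qquad (a,a',u\in K)$$
contains $F+t\O$ for each nonempty finite $F\subseteq K$.

Write $F=\{y_1,\dots,y_n\}$ with $n=p^d$, allowing repetitions. Lemma~\ref{finite} with $m=n$ gives $a$ such that $Z(a)$ consists of exactly $n$ elements of $C^{p^n}$. Lemma~\ref{indep} gives $u\in K^{p^n}$ such that $h_u(Z(a))=\{b_1^{p^n},\dots,b_n^{p^n}\}$ with $\F_p$-linearly independent $b_1,\dots,b_n\in K$. Lemma~\ref{moore} gives $a'\in K$ with $a'b_i^{p^n}\approx t^{-1}y_i^p$ for all $i$. By \eqref{unique} the displayed set is then $F+t\O$.
\end{proof}

\begin{corollary}\label{notpure}
If $C$ is countable, or the field $C$ eliminates $\exists^\infty$, then some subset of $C^2$ is definable in $(C[[t]],C)$ but not in the field $C$.
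\end{corollary}

\begin{proof}
Use Theorem~\ref{induced}(ii). In the first case the field $C$ has only countably many definable sets. In the second case, take a countable subset of $C^2$ whose fibers are finite and of unbounded size.
\end{proof}

\subsection*{Elementary equivalence}
The definitions above are uniform in $C$, and this gives:

\begin{corollary}\label{ake}
Let $C'$ also be an infinite field of characteristic $p$. Then
$$(C[[t]],C)\equiv (C'[[t]],C')\ \Longleftrightarrow\ \Seq(C)\equiv \Seq(C').$$
For algebraically closed $C$ and $C'$ this holds iff $C\cong C'$ or both are uncountable.
\end{corollary}

\begin{proof}
The formulas interpreting $\Seq(C)$ in $(C[[t]],C)$ depend only on $p$ and have $t$ as their only parameter. This parameter can be quantified away, since all generators of the maximal ideal are conjugate under automorphisms of $C[[t]]$ over $C$. The interpretation in the other direction needs no parameters. This proves the equivalence.

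Let $C$ and $C'$ be algebraically closed. In $\Seq(C)$ we can quantify over countable algebraically closed subfields. So we can express that $C$ is countable, and that its transcendence degree is at most a given $n$. If $C$ and $C'$ are both uncountable, the isomorphisms between their countable subfields yield a back-and-forth system between $\Seq(C)$ and $\Seq(C')$.
\end{proof}

\section{Clusters}\label{clusters}

\noindent
{\bf From now on $C=\F_q$ is finite, and $\K$ is an arbitrary expansion of $K$.}

\subsection*{Duality}
Let $\psi: K\to \F_p$ send a series to the trace of its constant term. As observed in \cite{BDL} for $q=p$,
$$\ker \psi\ =\ \wp(K)+tK^p+\cdots+t^{p-1}K^p.$$
Indeed, $\psi$ vanishes on the right hand side. Conversely, $\wp(K)$ contains $t\O$ and the constants of trace $0$, and modulo $\wp(K)$ a term $ct^{-k}$ with $k>0$ is congruent to a term whose exponent is prime to $p$. Thus $\psi$ is definable. For $X\subseteq K$ we put
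$$X^\perp\ :=\ \{a\in K:\ \psi(ax)=0\text{ for all }x\in X\}.$$
Then $(t^i\O)^\perp=t^{1-i}\O$, and for $i\leqslant j$ the map $(a,x)\mapsto\psi(ax)$ induces a perfect pairing between the finite $\F_p$-spaces $t^{1-j}\O/t^{1-i}\O$ and $t^i\O/t^j\O$. It follows that
\begin{equation}\label{bidual}
H^{\perp\perp}=H\quad\text{for every compact open additive subgroup $H$ of $K$.}
\end{equation}

Let $\K^*$ be an $\aleph_1$-saturated elementary extension of $\K$, with underlying field $K^*$, valuation ring $\O^*$ and value group $\Gamma^*$. We use $v$, $\psi$, $\perp$, $\approx$ and $I(a,X)$ also for their interpretations in $\K^*$. A convex subgroup $\Delta\ne\{0\}$ of $\Gamma^*$ gives the valuation ring
$$\O_\Delta\ :=\ \{x\in K^*:\ v(x)\geqslant \delta\text{ for some }\delta\in \Delta\}\ \supseteq\ K.$$
Its maximal ideal is $\fm_\Delta=\{x:\ v(x)>\Delta\}\subseteq t\O^*$, and its residue field $K_\Delta$ is infinite.

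\begin{lemma}\label{values}
Let $b_1,\dots,b_n\in \O_\Delta$ have $\F_p$-linearly independent images in $K_\Delta$, and let $e_1,\dots,e_n\in \F_p$. Then there is $a\in \O_\Delta$ such that $\psi(ab)=e_i$ for all $i$ and all $b\in b_i+\fm_\Delta$.
\end{lemma}

\begin{proof}
The map $\psi$ induces a nonzero $\F_p$-linear map $K_\Delta\to \F_p$. If $a\mapsto (\psi(ab_i))_i$ did not map $\O_\Delta$ onto $\F_p^n$, then some nontrivial $\F_p$-linear combination $b$ of the $b_i$ would satisfy $\psi(b\O_\Delta)=\{0\}$. But $b$ is a unit of $\O_\Delta$.
\end{proof}

\subsection*{From clusters to wildness}
A definable family $\mathcal Z$ of subsets of $\O$ is said to \emph{have clusters} if for all integers $n\geqslant 2$ and $\rho\geqslant 1$ there are $Z\in \mathcal Z$, points $x_1,\dots,x_n\in Z$, and an integer $r\geqslant 1$ such that
$$v(x_i-x_j)<r\ \text{ for }i\ne j,\qquad Z\ \subseteq\ \bigcup_{i=1}^n\big(x_i+t^{\rho r}\O\big).$$

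\begin{proposition}\label{cluster}
If some definable family has clusters, then $\K$ is wild.
\end{proposition}

\noindent
To apply Lemma~\ref{moore} we must raise the points of $Z$ to the power $p^n$ by a formula that does not depend on $n$. We do this by summing a rational function over a finite group, and the sum is made definable through its values under characters.

\begin{proof}
Let $\mathcal Z$ have clusters, and let $y_1,\dots,y_n\in K$, $n\geqslant 2$. We shall define the set $\{y_1,\dots,y_n\}+t\O^*$ in $\K^*$ by a formula that depends only on $\mathcal Z$, with parameters that depend on $n$ and the $y_i$. As $\K\preccurlyeq\K^*$, an instance of the same formula then defines $\{y_1,\dots,y_n\}+t\O$ in $\K$, and Lemma~\ref{criterion} applies.

By saturation there are a member $Z$ of the extension of $\mathcal Z$ to $\K^*$, points $x_1,\dots,x_n\in Z$, and $r,\gamma\in \Gamma^*$ such that $r\geqslant 1$, $\gamma>kr$ for all $k\in \N$, $v(x_i-x_j)<r$ for $i\ne j$, and each $x\in Z$ satisfies $v(x-x_i)\geqslant\gamma$ for some $i$. Let $\Delta$ be the convex subgroup generated by $r$, and let
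$$\Delta'\ :=\ \{\alpha\in \Gamma^*:\ k|\alpha|<\gamma \text{ for all }k\in \N\}\ \supseteq\ \Delta.$$
Saturation gives $y\in K^*$ with $v(y)\in \Delta'$ and $v(y)<\Delta$. We also fix $d\in K^*$ with $v(d)=\lfloor\gamma/2\rfloor$, so $d\in \fm_{\Delta'}$.

\medskip\noindent
(1) {\em A finite group.} The $x_i$ have distinct images in $K_\Delta$. Lemma~\ref{indep} gives $u\in \O_\Delta$ such that all $1-ux_i$ are units of $\O_\Delta$ and the $b_i:=h_u(x_i)$ have $\F_p$-linearly independent images in $K_\Delta$. Put $B:=h_u(Z)$. From
$$h_u(x)-h_u(x_i)\ =\ u(x-x_i)h_u(x)h_u(x_i)$$
we get $\{b_1,\dots,b_n\}\subseteq B\subseteq\{b_1,\dots,b_n\}+d\O^*$. Let $V$ be the $\F_p$-span of $b_1,\dots,b_n$. It has $p^n$ elements, with distinct images in $K_\Delta$. Transferring \eqref{bidual} to $\K^*$ gives
$$X\ :=\ V+d\O^*\ =\ (B\cup d\O^*)^{\perp\perp},$$
so $X$ is defined by a formula that does not depend on $n$.

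\medskip\noindent
(2) {\em Sums in $\F_p$.} Enumerate $V$ as $w_1,\dots,w_{p^n}$. By Lemma~\ref{indep} take $u_1,u_2\in \O_\Delta$ such that the $1-u_1w_i$ and $1-u_2w_j$ are units of $\O_\Delta$ and the products $h_{u_1}(w_i)h_{u_2}(w_j)$ have $\F_p$-linearly independent images in $K_\Delta$. Lemma~\ref{values} gives $c\in \O_\Delta$ such that for $w\in w_i+d\O^*$ and $w'\in w_j+d\O^*$,
$$\psi\big(c\,h_{u_1}(w)h_{u_2}(w')\big)=1\ \Longleftrightarrow\ i<j.$$
This defines the ordering of the cosets of $d\O^*$ in $X$. Let $\varphi: X\to \F_p$ be constant on these cosets, and let $e\in \F_p$. Then $\sum_{w\in V}\varphi(w)=e$ iff there is $b\in K^*$ such that the function $f(w):=\psi\big(b\,h_{u_1}(w)\big)$ on $X$ has the following properties:
\begin{itemize}
\item $f=\varphi$ on the first coset;
\item $f(w')=f(w)+\varphi(w')$ whenever the coset of $w'$ is the successor of that of $w$;
\item $f=e$ on the last coset.
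\end{itemize}
Indeed, the first two conditions say that $f$ lists the partial sums of $\varphi$, and by Lemma~\ref{values} they hold for some $b$. Thus for $\varphi$ in a given definable family, ``$\sum_{w\in V}\varphi(w)=e$'' is expressed by a formula that does not depend on $n$.

\medskip\noindent
(3) {\em Sums in $K^*$.} For $z\in K^*$ with $v(z)<\Delta$, set $\sigma(z):=\sum_{w\in V}(z-w)^{-1}$. For $w\in X$ we have $v(z-w)=v(z)<0$. Hence $(z-w)^{-1}$ modulo $d\O^*$ depends only on $w$ modulo $d\O^*$. For $a\in (d\O^*)^\perp$ the function $w\mapsto\psi\big(a/(z-w)\big)$ is therefore constant on the cosets in $X$. By \eqref{bidual} the set
$$S(z)\ :=\ \Big\{s\in K^*:\ \psi(as)=\sum_{w\in V}\psi\Big(\frac{a}{z-w}\Big)\text{ for all }a\in (d\O^*)^\perp\Big\}$$
equals $\sigma(z)+d\O^*$. By (2) it is defined, uniformly in $z$, by a formula that does not depend on $n$.

\medskip\noindent
(4) {\em A power of Frobenius.} The polynomial $P(Y):=\prod_{w\in V}(Y-w)$ is additive, so its derivative is the constant $P'(0)$, a unit of $\O_\Delta$. Thus $\sigma(z)=P'(0)/P(z)$. Let $b\in B$, say $b\in b_i+d\O^*$. Then $\sigma(y)$ and $\sigma(by)$ are units of $\O_{\Delta'}$, and
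$$\frac{\sigma(y)}{\sigma(by)}\ =\ \prod_{w\in V}\frac{b-w/y}{1-w/y}\ \in\ b_i^{p^n}+\fm_\Delta.$$
Since $d\in \fm_{\Delta'}$, it follows that the set
$$B'\ :=\ \{s/s':\ s\in S(y),\ s'\in S(by)\text{ for some }b\in B\}$$
is contained in $\bigcup_i\big(b_i^{p^n}+\fm_\Delta\big)$ and meets each of these $n$ cosets.

\medskip\noindent
(5) {\em Interpolation.} Lemma~\ref{moore} for $A=\O_\Delta$ gives $a\in \O_\Delta$ with $ab_i^{p^n}\approx t^{-1}y_i^p$ for all $i$. As $a\fm_\Delta\subseteq \O^*$, we obtain from \eqref{unique} that
$$I(a,B')\ =\ \{y_1,\dots,y_n\}+t\O^*.$$
The left hand side is defined by a fixed formula, with the parameters of $Z$ and $u,d,u_1,u_2,c,y,a$.
\end{proof}

\section{Thinning}\label{thinning}

\noindent
For $Y\subseteq \O$ and $s\in \N$, let $N(Y,s)$ be the number of balls of level $s$ that meet $Y$. For $u\in t\O$ and $a=(a_1,\dots,a_5)\in K^5$ we set
$$Y_{u,a}\ :=\ \big\{x\in Y:\ \psi\big(a_jw\,h_u(x)\big)=0\text{ for all }w\in Y\text{ and }j=1,\dots,5\big\}.$$
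If $Y$ is sparse, these six parameters suffice to single out any given number of its points.

\begin{lemma}\label{thin}
Let $n,M\geqslant 2$. There is $e=e(n,M)\in \N$ with the following property. Let $Y\subseteq \O$ and $s,\gamma\in \N$ satisfy
$$2\leqslant N(Y,s)\leqslant M,\qquad N\big(Y,\lceil s/2\rceil\big)^4\geqslant N(Y,s),\qquad 2n(\gamma+e)\leqslant s,$$
and let $x_1,\dots,x_n\in Y$. Then for some $u\in t\O$ and $a\in K^5$,
$$\{x_1,\dots,x_n\}\ \subseteq\ Y_{u,a}\ \subseteq\ \{x_1,\dots,x_n\}+t^\gamma\O.$$
\end{lemma}

\begin{proof}
Take $e$ with $q^{e-1}>nMp^{(n+1)M}$. Let $Y_0\subseteq Y$ be a set of representatives of $Y$ modulo $t^s\O$, and let $W$ be its $\F_p$-span, so $|W|\leqslant p^M$. Call $x\in Y$ \emph{far} if $v(x-x_i)<\gamma$ for all $i$.

We first choose $u\in t\O$ such that for all far $x\in Y_0$ and all $w,w_1,\dots,w_n\in W$,
\begin{equation}\label{generic}
v(w)<s/2\ \Longrightarrow\ w\,h_u(x)+\sum_{i=1}^n w_ih_u(x_i)\ \notin\ t^s\O.
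\end{equation}
Let $x$ be far and $v(w)<s/2$. Up to a unit of $\O$, the sum in \eqref{generic} equals $f(u)$, where
$$f(U)\ :=\ w\prod_i(1-Ux_i)+(1-Ux)\sum_i w_i\prod_{k\ne i}(1-Ux_k)\ \in\ \O[U].$$
The reversed polynomial $U^nf(1/U)$ takes the value $w\prod_i(x-x_i)$ at $x$. So some coefficient of $f$ has valuation less than $s/2+n\gamma$, which is at most $s-ne$.

Consider the $q^{e-1}$ polynomials in $t\F_q[t]$ of degree less than $e$. Their pairwise differences have valuation less than $e$. If $f$ took values in $t^s\O$ at $n+1$ of them, then by Lagrange interpolation all its coefficients would have valuation at least $s-ne$. So this happens for at most $n$ of them. There are at most $Mp^{(n+1)M}$ polynomials $f$ to consider, so by the choice of $e$ some $u$ satisfies \eqref{generic}.

Next we choose $a$. Let $H:=t^s\O+\sum_i W h_u(x_i)$, an open subgroup of $\O$. Then $H^\perp/\O^\perp$ is the dual of the finite $\F_p$-space $\O/H$. For any $a\in (H^\perp)^5$ the set $Y_{u,a}$ contains $x_1,\dots,x_n$, and whether $x\in Y$ belongs to it depends only on $x$ modulo $t^s\O$.

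Let $x\in Y_0$ be far. By \eqref{generic} the kernel of $w\mapsto w\,h_u(x)+H: W\to \O/H$ lies in $t^{\lceil s/2\rceil}\O$. So its image has at least $N(Y,s)^{1/4}$ elements. Hence, for $a$ chosen uniformly at random in $(H^\perp/\O^\perp)^5$, we have $x\in Y_{u,a}$ with probability at most $N(Y,s)^{-5/4}$. Since $|Y_0|=N(Y,s)\geqslant 2$, there is a choice of $a$ for which $Y_{u,a}$ contains no far element of $Y_0$. As $\gamma\leqslant s$, it then contains no far element of $Y$.
\end{proof}

\subsection*{Idle balls}
Let $X\subseteq K$ and $L\in \N^{\geqslant 1}$. A ball $B$ of level $j$ is \emph{$L$-idle for $X$} if $B\cap X$ is nonempty and contained in a single ball of level $j+L$.

\begin{proposition}\label{idle}
Suppose $\K$ is not wild, and let $\mathcal X$ be a definable family of subsets of $K$. Then there are $\Lambda\in 8\N$, $\Lambda\geqslant 24$, and $L_0\in \N^{\geqslant 1}$ such that for all $X\in \mathcal X$, $L\geqslant L_0$ and $j\in \Z$, each ball of level $j-\Lambda L$ contains fewer than $2^{\Lambda/8}$ balls of level $j$ that are $L$-idle for $X$.
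\end{proposition}

\begin{proof}
Let $X_{j,L}$ be the set of points of $X$ whose ball of level $j$ is $L$-idle for $X$. Let $\mathcal Y$ be the family of those subsets of $\O$ that are affine images of a set $X_{j,L}\cap B$, with $X\in \mathcal X$ and $B$ a ball. This is a definable family, and so is the family $\mathcal Z$ of all $Y_{u,a}$ with $Y\in \mathcal Y$. Assume the conclusion fails. We show that then $\mathcal Z$ has clusters, contradicting Proposition~\ref{cluster}.

Let $n\geqslant 2$ and $\rho\geqslant 1$, and put $\varepsilon:=1/(8n\rho)$. Take $\Lambda\in 8\N$, $\Lambda\geqslant 24$, so large that
\begin{equation}\label{Lambda}
\frac{\varepsilon}{2}\cdot\frac{\Lambda}{8\sqrt{\Lambda+1}}\ \geqslant\ \log_2 n.
\end{equation}
Set $M:=q\,2^{\Lambda/8}$ and $e:=e(n,M)$. By assumption there are $L\geqslant 4n(\rho+e)$, $X\in \mathcal X$, $j\in \Z$, and a ball of level $j-\Lambda L$ that contains at least $2^{\Lambda/8}$ balls of level $j$ that are $L$-idle for $X$. Let $B_0$ be a minimal subball that still contains that many. Then $B_0$ contains at most $M$ of them, because it is the union of $q$ balls of the next level. Put $X':=X_{j,L}\cap B_0$.

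For an integer $s$ with $0\leqslant s\leqslant(\Lambda+1)L$, let $2^{g(s)}$ be the maximum, over the balls $B$ of level $j+L-s$, of the number of balls of level $j+L$ that meet $X'\cap B$. Then
$$g(s)=0\ \text{ for }s\leqslant L,\qquad g\big((\Lambda+1)L\big)\geqslant \Lambda/8,\qquad 2^{g(s)}\leqslant M.$$
Fix $s\geqslant 1$ for which $g(s)/\sqrt s$ is maximal. Then $s>L$ and $g(s)\geqslant \Lambda/(8\sqrt{\Lambda+1})$. Take a ball $B$ at which the maximum $2^{g(s)}$ is attained, and let $Y$ be the image of $X'\cap B$ under an affine bijection $B\to \O$. Thus $Y\in \mathcal Y$ and $N(Y,s)=2^{g(s)}$.

For $0\leqslant r\leqslant s$ we have $N(Y,s)\leqslant N(Y,r)\,2^{g(s-r)}$, and $g(s-r)\leqslant g(s)\sqrt{1-r/s}$ by the choice of $s$. Hence
$$\log_2N(Y,r)\ \geqslant\ g(s)\big(1-\sqrt{1-r/s}\,\big)\ \geqslant\ g(s)\,\frac{r}{2s}.$$
For $r=\lceil s/2\rceil$ this gives $N(Y,\lceil s/2\rceil)^4\geqslant N(Y,s)$. Now fix $r:=\lceil\varepsilon s\rceil$. Then \eqref{Lambda} gives $N(Y,r)\geqslant n$, so there are $x_1,\dots,x_n\in Y$ with $v(x_i-x_k)<r$ for $i\ne k$. Finally, $\gamma:=\rho r$ satisfies
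$$2n(\gamma+e)\ \leqslant\ s/4+2n(\rho+e)\ \leqslant\ s.$$
So Lemma~\ref{thin} yields a member of $\mathcal Z$ that contains the $x_i$ and is contained in $\{x_1,\dots,x_n\}+t^{\rho r}\O$.
\end{proof}

\section{The Dichotomy}\label{dich}

\begin{proposition}\label{tree}
Suppose $\K$ is not wild, and let $\mathcal X$ be a definable family of subsets of $K$. Then there are $R,S_0\in \N^{\geqslant 1}$ with the following property. For each $X\in \mathcal X$ with at least $R$ elements there is a nonempty set $\mathcal B$ of balls meeting $X$ such that every ball in $\mathcal B$, of level $i$ say, contains two distinct balls in $\mathcal B$ of level $i+S_0$.
\end{proposition}

\begin{proof}
Take $\Lambda$ and $L_0$ as in Proposition~\ref{idle}, and set
$$\kappa:=\Lambda/4,\qquad R:=\kappa\,2^{\kappa/2}+2,\qquad S_0:=2\kappa L_0.$$
As $\kappa\geqslant 6$ we have $R\leqslant 2^\kappa$. Let $X\in \mathcal X$. Call a ball of level $i$ \emph{$S$-rich} if it contains at least $R$ balls of level $i+S$ that meet $X$. This property is preserved when $S$ is increased.

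\medskip\noindent
{\em Claim: if $L\geqslant L_0$, then each $2\kappa L$-rich ball $B$ of level $i$ contains two distinct $\kappa L$-rich balls of level $i+2\kappa L$.}

\medskip\noindent
Put $j_k:=i+(2\kappa+k)L$. For $0\leqslant k<\kappa$ we have $j_k-\Lambda L\leqslant i$, so $B$ contains fewer than $2^{\kappa/2}$ balls of level $j_k$ that are $L$-idle for $X$. At least $R$ subballs of $B$ of level $j_0$ meet $X$. So at least two of them contain no $L$-idle ball of any of the levels $j_0,\dots,j_{\kappa-1}$. Within such a subball the number of balls of level $j_k$ meeting $X$ at least doubles from $k$ to $k+1$. It is therefore at least $2^\kappa\geqslant R$ for $k=\kappa$. This proves the claim.

If $X$ has at least $R$ elements, then some ball is $2^hS_0$-rich for some $h\in \N$. Applying the claim $h$ times gives an $S_0$-rich ball. By the claim for $L=L_0$ we can take for $\mathcal B$ the set of all $S_0$-rich balls.
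\end{proof}

\noindent
In the situation of this proposition, $\mathcal B$ contains a binary tree of balls. Its branches converge to the points of a compact set $D\subseteq\cl(X)$. Dividing mass equally at each node yields a probability measure $\mu$ on $D$ such that for some constant $A$,
\begin{equation}\label{frostman}
\mu(B)\ \leqslant\ A\,q^{-cj}\ \text{ for all balls $B$ of level $j$},\qquad c\ :=\ \frac{\log 2}{S_0\log q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The alternatives exclude each other, since $t^{\N}\cup\{0\}$ is closed, infinite, and of dimension $0$. Suppose $\K$ is wild. Every closed subset of $K^n$ is the closure of a countable set, so Lemma~\ref{wild} gives (W) and undecidability.

Suppose $\K$ is not wild. For families of subsets of $K$, (T) follows from \eqref{frostman} and the mass distribution principle. Let $\mathcal X$ be a definable family of subsets of $K^n$. Apply the case $n=1$ to the family of all coordinate projections of the sets $X\cap (b\O)^n$, with $X\in \mathcal X$ and $b\in K$, to get $m$ and $c$. If $X\in \mathcal X$ has more than $m^n$ elements, then one such projection has more than $m$ elements. Its closure is a Lipschitz image of a compact subset of $\cl(X)$, and thus $\dH\cl(X)\geqslant c$.
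\end{proof}

\subsection*{Sets that cannot be added}
The first case of the next corollary includes any set of representatives for an infinite subset of the value group.

\begin{corollary}
Let $X$ be an infinite set of one of the following kinds:
\begin{enumerate}
\item[(i)] a discrete subset of $K^n$;
\item[(ii)] a subset of $K^n$ whose closure has Hausdorff dimension $0$;
\item[(iii)] a subset of the closure in $K^\times$ of a finitely generated subgroup of $K^\times$.
\end{enumerate}
Then $(K,X)$ defines every closed set, hence every projective set, and is undecidable.
\end{corollary}

\begin{proof}
In each case (T) fails. This is clear for (ii). For (i), consider the points $x\in X\cap(t^{-N}\O)^n$ with $X\cap\big(x+(t^N\O)^n\big)=\{x\}$. As $N$ varies they form a definable family of finite sets of unbounded size. For (iii), the group $(\O/t^N\O)^\times$ has exponent at most $(q-1)pN$. So the number of balls of level $N$ met by a finitely generated subgroup of $\O^\times$ grows polynomially in $N$, and the closure of this subgroup has dimension $0$. Now $\cl(X)\setminus\{0\}$ lies in countably many multiplicative translates of such a closure.
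\end{proof}

\subsection*{The second alternative}
Under (T) the field is covered by definable images of the cartesian powers of any infinite closed definable set, in the following strong form. The proof is Kaufman's argument for projections \cite{Kau}.

\begin{corollary}
Assume {\rm (T)}, and let $X\subseteq K$ be infinite, closed and definable. Then $a_1X+\cdots+a_kX$ contains a ball for some $k\geqslant 1$ and $a_1,\dots,a_k\in K$.
\end{corollary}

\begin{proof}
Take $D\subseteq X$, $\mu$ and $c$ as in \eqref{frostman}. After scaling, $D\subseteq\O$. Take $l$ with $lc>1$. Writing $v(x)$ for the least valuation of a coordinate of $x\in \O^l$, the integral
$$J\ :=\ \iint q^{v(x-x')}\,d\mu^l(x)\,d\mu^l(x')$$
is finite by \eqref{frostman}. For $a\in \O^l$ let $\nu_a$ be the image of $\mu^l$ under $x\mapsto\sum_ia_ix_i$. Put $E_N(a):=q^N\sum_B\nu_a(B)^2$, with $B$ ranging over the balls of level $N$.

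For fixed $x,x'$, the set of $a$ with $\sum_ia_i(x_i-x_i')\in t^N\O$ has Haar measure at most $q^{v(x-x')-N}$. Hence $\int E_N(a)\,da\leqslant J$, and Fatou's lemma gives $a$ with $\liminf_NE_N(a)<\infty$. By Cauchy-Schwarz the compact set $D_a:=\sum_ia_iD$ meets at least $q^N/E_N(a)$ balls of level $N$, so it has positive Haar measure. By Steinhaus's theorem $D_a-D_a$ contains a ball.
\end{proof}

\subsection*{The field itself}
We end with what the two theorems say about $K$ with no extra structure.

\begin{corollary}\label{purefield}
For the field $K=\F_q(\!(t)\!)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ satisfies {\rm (T)};
\item[(ii)] $K$ eliminates $\exists^\infty$;
\item[(iii)] $t^{\Z}$ is not definable in $K$;
\item[(iv)] for a new indeterminate $s$, some subset of some $K^n$ is definable in $(K[[s]],K)$ but not in the field $K$.
\end{enumerate}
If these conditions fail, then true second order arithmetic is many-one reducible to the theory of the field $K$.
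\end{corollary}

\begin{proof}
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and Theorem~\ref{main} gives (iii)$\Rightarrow$(i). Corollary~\ref{notpure} with $K$ in the role of $C$ gives (ii)$\Rightarrow$(iv). If (i) fails, then $K$ is wild, so sequences in $K$ are definably coded by tuples from $K$. Then $\Seq(K)$ defines no new subsets of $K^n$, and (iv) fails by Theorem~\ref{induced}(i).

Suppose $t^{\Z}$ is definable. It is the only subgroup of $K^\times$ that contains $t$ and on which $v$ is injective, so it is definable with $t$ as the only parameter. The same is true of the coefficient map: $x_i$ is the unique element of $\F_q$ with $b(xt^{-i}-x_i)\in\ker\psi$ for all $b\in \F_q$. All uniformizers of $K$ are conjugate under automorphisms, so the parameter $t$ can be quantified away. This reduces the theory of $\Seq(\F_q)$, and hence true second order arithmetic, to that of $K$.
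\end{proof}

\end{document}
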